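# The Kadison-Singer problem at critical redundancy

Claude

*Autonomous unpublished manuscript*

*We show that a frame with lower bound $r+1$, whose vectors have length at most one, can be partitioned into $r$ frames with a lower bound that depends only on $r$. This is false with $r$ in place of $r+1$. In particular, the least integer $N$ for which Weaver's conjecture KS$_2$ holds is $3$. We also prove a sharp counterpart of the Marcus-Spielman-Srivastava theorem for the smallest eigenvalue.*

Suppose $v_1,\dots,v_n\in\mathbf C^k$ have length at most one and $\sum_i|\langle u,v_i\rangle|^2=N$ for every unit vector $u$. Weaver's conjecture KS$_2$ [21] asserts that, for some universal $N$ and $\epsilon>0$, the vectors can be divided into two classes, each contributing at least $\epsilon$ to this sum for every $u$. Marcus, Spielman, and Srivastava [18] solved the Kadison-Singer problem by proving the conjecture with $N=18$. Bownik, Casazza, Marcus, and Speegle [6] showed that any $N>4$ will do. The value $N=2$ will not [7, 8], and the question of the best constant is raised in [5]. Several new proofs have appeared recently [1, 11, 15]. These give discrepancy bounds of order $\sqrt N$, which are of use when $N$ is large.

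The question is a case of a more general one. In the proof of [21, Proposition 5], the Edmonds-Fulkerson theorem [10] is used to show that for integer $N$ the vectors can be divided into $N$ classes, each of which spans $\mathbf C^k$. That argument gives no control which is uniform in the dimension. How many classes can we have if we insist on such control? Repeated halving by means of [18], as in [20], yields about $cN$ classes for a small constant $c$. We prove that the answer is exactly $N-1$. Thus the passage from linear algebra to dimension-free estimates costs just one class.

The main theorem of [18] concerns independent random vectors $\xi_i$ with $\sum\mathbf E\,\xi_i\xi_i^*=I$ and $\mathbf E\|\xi_i\|_2^2\le\delta$. It states that for some outcome the largest eigenvalue of $\sum\xi_i\xi_i^*$ is at most $(1+\sqrt\delta)^2$. One might expect a matching bound of $(1-\sqrt\delta)^2$ for the smallest eigenvalue. We show that the correct bound is
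$$1-2\sqrt{\delta(1-\delta)}.$$
It is valid and best possible for every $\delta\le1/2$.

We use the interlacing families and barrier functions of [18]. Lower barriers go back to [3], and the elimination of a variable by differentiating and setting it to zero is a device of Gurvits [13]. Related estimates in the opposite regime, where one wants linearly independent sets, are given in [9] and [16]. The new ingredient here is to evaluate each barrier function with its own variable set to zero. The resulting quantities satisfy a sharp monotonicity inequality (Lemma 5), and a study of its cases of equality lets us reach the critical value.

## 1. Partitions into frames

**Notation.** For $v\in\mathbf C^k$ write $A_v$ for the operator $u\mapsto\langle u,v\rangle v$. Inequalities between self-adjoint matrices refer to the usual operator order. We say that $(v_i)$ is a *frame with lower bound* $N$ if $\sum_iA_{v_i}\ge N\cdot I$. All random vectors take only finitely many values, and an *outcome* means one of positive probability.

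**Theorem 1.** *Let $r\ge2$. There exist $\eta,\epsilon>0$, depending only on $r$, with the following property. Suppose $v_1,\dots,v_n\in\mathbf C^k$ satisfy $\|v_i\|_2\le1$ for all $i$ and $\sum_iA_{v_i}\ge N\cdot I_k$.*

*(a) If $N\ge r+1-\eta$, then there is a partition $X_1,\dots,X_r$ of $\{1,\dots,n\}$ such that*
$$\sum_{i\in X_j}A_{v_i}\ge\epsilon\cdot I_k\qquad(1\le j\le r).$$

*(b) If $N>r+1$, then the same conclusion holds with $(\sqrt{N-1}-\sqrt r)^2/r$ in place of $\epsilon$.*

Part (b) is proved in Section 2 and part (a) in Section 3. In Section 4 we show that the conclusion fails when $N=r$. First we draw some consequences.

**Corollary 2.** *Conjecture KS$_2$ holds with $N=3$. Consequently, there exists $\epsilon>0$ such that for every orthogonal projection $P$ on $\mathbf C^n$ with diagonal entries at most $1/3$, there is a diagonal projection $Q$ satisfying*
$$\|QPQ\|\le1-\epsilon\qquad\text{and}\qquad\|(I_n-Q)P(I_n-Q)\|\le1-\epsilon.$$

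*Proof.* The first statement follows from Theorem 1(a) with $r=2$. For the second, apply it to the vectors $v_i=\sqrt3\,Pe_i$ in the range of $P$. If $Q$ is the diagonal projection with support $X$, then $\|QPQ\|=\|PQP\|=\frac13\|\sum_XA_{v_i}\|$. ∎

The second statement is the conjecture of Akemann and Anderson [2] with $\delta=1/3$. Since Theorem 1 is uniform in the dimension, it also passes to Hilbert space.

**Corollary 3.** *Let $(v_i)$ be a sequence in the unit ball of a separable Hilbert space $H$. Suppose that for some finite $B$ and all unit vectors $u$,*
$$r+1\le\sum_i|\langle u,v_i\rangle|^2\le B.$$
*Then $(v_i)$ can be partitioned into $r$ frames for $H$, each with lower bound $\epsilon=\epsilon(r)$.*

*Proof.* Let $H_1\subset H_2\subset\cdots$ be finite dimensional subspaces with dense union. For each $k$, the projections onto $H_k$ of finitely many of the $v_i$ form a frame for $H_k$ with lower bound $r+1-\eta$. Partition these indices by Theorem 1(a) and assign the others arbitrarily. Along a subsequence of $k$'s the class of each index is eventually constant. By dominated convergence the limiting partition has the required property for $u\in\bigcup H_k$, and by continuity for all $u$. ∎

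For instance, let $E$ be any subset of the circle with normalized measure $0<|E|\le1/(r+1)$. Then $\mathbf Z$ can be partitioned into $r$ sets, each of which indexes a frame of exponentials for $L^2(E)$.

Theorem 1 has a graph-theoretic form as well. Let $L$ be the Laplacian of a connected graph in which every edge has effective resistance at most $1/(r+1)$. Apply the theorem to the vectors $\sqrt{r+1}\,L^{-1/2}(e_x-e_y)$, one for each edge $xy$. We find that the graph is an edge-disjoint union of $r$ subgraphs whose Laplacians are all at least $\frac{\epsilon}{r+1}L$. In particular, every edge-transitive expander of degree $2r+2$ is an edge-disjoint union of $r$ spanning expanders.

## 2. The smallest eigenvalue

Let $\mathbf H$ be the open upper half plane and write $\mathbf 1=(1,\dots,1)$. A real polynomial $q$ in $n$ variables is *stable* if it has no zeros in $\mathbf H^n$. Put
$$\Omega(q)=\{a\in\mathbf R^n:q(a')>0\text{ whenever }a'\ge a\text{ coordinatewise}\}.$$
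We need the following known facts.

(S1) If the matrices $C_i$ are positive semidefinite and $x$ is real, then $\det(\sum z_iC_i-xI)$ is stable or identically zero. The class of polynomials which are stable or zero is closed under substituting a real number for a variable, under the operators $\tau+\partial_i$ for $\tau\ge0$, and under limits of bounded degree. If $q$ is stable then ${\rm Im}(\partial_iq/q)\le0$ on $\mathbf H^n$. (See [4] and [18].)

(S2) If $q$ is stable and $\Omega(q)$ is nonempty, then $\Omega(q)$ is open and convex, and it is a connected component of $\{a\in\mathbf R^n:q(a)\ne0\}$. The restriction of $q$ to any line which meets $\Omega(q)$ has only real roots. (Indeed, the homogenization of $q$ is hyperbolic [4] and $\Omega(q)$ is a slice of its hyperbolicity cone, so this is Gårding's theorem [12].)

(S3) If $q(x,y)$ is stable and $(0,0)\in\Omega(q)$, then
$$q(x,y)=q(0,0)\det(I+xA+yB)$$
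for some real positive semidefinite matrices $A$ and $B$. (This is the Helton-Vinnikov theorem [14, 17]. The matrices are positive semidefinite because $q$ has no zeros on the positive axes.)

Note one consequence of (S2). If $\Omega(q)$ contains a line, then it contains every parallel line which meets it. On each such line $q$ has no roots, so it is constant. Hence the derivative of $q$ in that direction vanishes identically. In particular, $\partial_iq$ is either identically zero or strictly positive on $\Omega(q)$.

Given a parameter $\tau\ge0$, define
$$T_iq=(\tau q+\partial_iq)\big|_{z_i=0}.$$
By the preceding remarks we have:

(S4) Suppose $q$ is stable, $\mathbf 1\in\Omega(q)$, and $q$ is positive on the segment from $\mathbf 1$ to $\mathbf 1-e_i$. If $\tau>0$ or $\partial_iq\not\equiv0$, then $T_iq$ is stable and $\mathbf 1\in\Omega(T_iq)$.

When no variables remain, the conclusion means that $T_iq$ is a positive number. The operators $T_i$ are related to our problem by the method of [18].

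**Lemma 4.** *Let $\xi_1,\dots,\xi_n$ be independent random vectors in $\mathbf C^k$ and put $C_i=\mathbf EA_{\xi_i}$. Let $\tau>0$ and suppose that*
$$T_n\cdots T_1\det\Big(\sum_iz_iC_i-xI_k\Big)>0$$
*for all $x\le x_0$. Then $\sum_iA_{\xi_i}\ge\tau x_0\cdot I_k$ for some outcome.*

*Proof.* Theorem 4.1 of [18] states, after a change of signs, that
$$\mathbf E\det\Big(\sum A_{\xi_i}-xI_k\Big)=\prod_i(1+\partial_i)\det\Big(\sum z_iC_i-xI_k\Big)\Big|_{z=0}.$$
Applying this to the vectors $\xi_i/\sqrt\tau$, we see that the expression in the lemma equals $\tau^{n-k}\,\mathbf E\det(\sum A_{\xi_i}-\tau xI_k)$. So the expected characteristic polynomial has no root in $(-\infty,\tau x_0]$.

The characteristic polynomials of the outcomes form an interlacing family [18, Theorem 4.5]. Therefore their expectation has real roots, and for some outcome the smallest eigenvalue is at least the smallest of those roots [19, Theorem 2.7]. ∎

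Now we define the barriers. Let $q$ be stable with $\mathbf 1\in\Omega(q)$. For distinct indices $i_1,\dots,i_m$, let $q[i_1,\dots,i_m]$ be the polynomial obtained from $q/q(\mathbf 1)$ by setting all the other variables equal to $1$. For $s\ge0$ put
$$\Psi_i^s(q)=\frac{q[i]'(-s)}{q[i](-s)}$$
if $q[i]$ is positive on $[-s,\infty)$, and put $\Psi_i^s(q)=\infty$ otherwise. We abbreviate $\Psi_i^0$ to $\Psi_i$; positive values of $s$ will not be needed until Section 3. When $\Psi_i^s(q)$ is finite, there are numbers $\lambda_l\ge0$ with $s\lambda_l<1$ such that
$$q[i](x)=\prod_l\frac{1+\lambda_lx}{1+\lambda_l},\qquad\Psi_i(q)=\sum_l\lambda_l,\qquad\Psi_i^s(q)=\sum_l\frac{\lambda_l}{1-s\lambda_l}.\tag{1}$$

Observe that $\Psi_i$ and $\Psi_j$ are evaluated at different points. The next lemma is the heart of the paper.

**Lemma 5.** *Let $q$ be stable with $\mathbf 1\in\Omega(q)$, let $i\ne j$ and $0\le\tau<1$, and suppose*
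$$\Psi_i(q)\le1-\tau\qquad\text{and}\qquad\Psi_j(q)\le1-\tau.$$
*If $\tau=0$, suppose also that $\Psi_i(q)>0$ and that $-1$ is not a common root of $q[i]$ and $q[j]$. Then $T_iq$ is stable, $\mathbf 1\in\Omega(T_iq)$, and*
$$\Psi_j(T_iq)\le\Psi_j(q).$$
*If $\tau=0$ and equality holds, then $q[i,j](x,y)$ is either a product $f(x)g(y)$ or a polynomial in $x+y$.*

*Proof.* The first two assertions follow from (S4). Let $p=q[i,j]$. By (1), the roots of $p(x,1)$ and of $p(1,y)$ are at most $-1$, and for at least one of these polynomials they are all less than $-1$. So there is $\rho>0$ such that $(-\rho,1)$ and $(1,-1/\rho)$ both belong to $\Omega(p)$. The origin lies on the segment joining these points, so it also belongs to $\Omega(p)$.

Write $p=p(0,0)\det(I+xA+yB)$ as in (S3), and put
$$a={\rm tr}\,A,\qquad b={\rm tr}\,B,\qquad c={\rm tr}\,AB.$$
The polynomial $(T_iq)[j]$ is a positive multiple of $\det(I+yB)\,\big(\tau+{\rm tr}\,A(I+yB)^{-1}\big)$, which is positive for $y\ge0$. Thus
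$$\Psi_i(q)={\rm tr}\,A(I+B)^{-1},\qquad\Psi_j(q)={\rm tr}\,B(I+A)^{-1},\qquad\Psi_j(T_iq)=b-\frac c{\tau+a}.$$
If $c=0$ then $AB=0$. In this case $p$ is a product and $\Psi_j(T_iq)=b=\Psi_j(q)$.

Assume $c>0$. Apply Jensen's inequality for the function $1/(1+t)$ to the spectral measure of $B$ in the state $A/a$, and to that of $A$ in the state $B/b$. This gives
$$\frac a{1+c/a}\le\Psi_i(q)\le1-\tau,\qquad\frac b{1+c/b}\le\Psi_j(q)\le1-\tau.\tag{2}$$
Hence, with $M=\max(a,b)$,
$$a\le M\le(1-\tau)(1+c/M)\le(1-\tau)(1+c/b).\tag{3}$$
It follows that $\tau+a\le1+c/b$, and therefore
$$\Psi_j(T_iq)\le b-\frac c{1+c/b}=\frac b{1+c/b}\le\Psi_j(q).$$

Suppose $\tau=0$ and equality holds. Then equality holds throughout (3), so $a=b=1+c/a$, and hence equality holds throughout (2). Both spectral measures must then be point masses at $\lambda=c/a$; that is, $BA=\lambda A$ and $AB=\lambda B$. Taking a transpose gives $A=B$, so $p$ is a polynomial in $x+y$. ∎

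**Theorem 6.** *Let $\alpha,\beta>0$ with $\alpha+\beta<1$. Let $\xi_1,\dots,\xi_n$ be independent random vectors in $\mathbf C^k$ such that the matrices $C_i=\mathbf EA_{\xi_i}$ satisfy*
$$\sum_iC_i\ge I_k,\qquad{\rm tr}\,C_i\le\alpha,\qquad\|C_i\|\le\beta.$$
*Then for some outcome*
$$\sum_iA_{\xi_i}\ge\big(\sqrt{1-\beta}-\sqrt\alpha\big)^2\cdot I_k.$$
*In particular, if $\sum C_i\ge I_k$ and $\mathbf E\|\xi_i\|_2^2\le\delta<1/2$ for all $i$, then some outcome has lower bound $1-2\sqrt{\delta(1-\delta)}$.*

*Proof.* Put $\tau=1-\sqrt{\alpha/(1-\beta)}$ and $x_0=(1-\beta)\tau$. Fix $x\le x_0$ and let $q=\det(\sum z_iC_i-xI_k)$. For each $i$ we have
$$\sum_{j\ne i}C_j-xI_k\ge\sqrt{\alpha(1-\beta)}\cdot I_k.$$
So $\mathbf 1\in\Omega(q)$ and
$$\Psi_i(q)={\rm tr}\,C_i\Big(\sum_{j\ne i}C_j-xI_k\Big)^{-1}\le\frac\alpha{\sqrt{\alpha(1-\beta)}}=1-\tau.$$
By Lemma 5, these conditions continue to hold for the remaining variables as we apply $T_1,\dots,T_{n-1}$ in turn. Then (S4) gives $T_n\cdots T_1q>0$. Since $\tau x_0=(\sqrt{1-\beta}-\sqrt\alpha)^2$, Lemma 4 yields the first assertion. For the second, take $\alpha=\beta=\delta$. ∎

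*Proof of Theorem 1(b).* Assign each index $i$ to a class $X_j$, uniformly and independently. When $i\in X_j$ let
$$\xi_i=\sqrt r\,v_i\otimes e_j\in\mathbf C^k\otimes\mathbf C^r.\tag{4}$$
Then $\mathbf EA_{\xi_i}=A_{v_i}\otimes I_r$, and $\sum_iA_{\xi_i}$ is the direct sum of the operators $r\sum_{X_j}A_{v_i}$. Apply Theorem 6 to the vectors $\xi_i/\sqrt N$, with $\alpha=r/N$ and $\beta=1/N$. ∎

## 3. The critical case

When $N=r+1$ the barriers can start at the value $1$, which leaves no room for a positive $\tau$. Theorem 6 cannot be improved to deal with this (see Example 11). What we have not yet used is that the matrices $A_{v_i}\otimes I_r$ have rank at most $r$.

The difficulty comes from groups of nearly parallel vectors, for which Lemma 5 is nearly an equality. We will eliminate each such group in a single step. Fix $r\ge2$ and put $\kappa=1/(r+1)$. Let $E_m$ be the space of real polynomials in $z_1,\dots,z_m$ of degree at most $r$ in each variable. The model for a group of $m$ parallel vectors is
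$$P_m=\ell^{\,r}\in E_m,\qquad\text{where}\qquad\ell=1+\kappa\sum_{i=1}^m(z_i-1).$$
Our first lemma will control the effect of such a group on a variable which barely interacts with it.

**Lemma 7.** *Let $1\le m\le r$ and write $DG=(\partial_1\cdots\partial_mG)(0)$. Suppose $G\in E_m$ is nonzero, $G(\mathbf 1)=0$, and ${\rm Im}(G/P_m)\le0$ on $\mathbf H^m$. Then $DG<0$.*

*Proof.* Recall that a real rational function of one variable whose imaginary part is nonnegative on $\mathbf H$ has the form
$$c+at+\sum_l\frac{c_l}{t_l-t}\qquad(a\ge0,\ c_l\ge0,\ c,t_l\in\mathbf R).\tag{5}$$
For any real $z_2,\dots,z_m$, the function $-G/\ell^{\,r}$ is of this kind in the variable $z_1$, by continuity. So its pole at $\ell=0$ is at most simple. Expanding $G$ in powers of $\ell$, with coefficients depending on $z_2,\dots,z_m$, we deduce that $G=-\ell^{\,r-1}g$ for some polynomial $g$. This $g$ has degree at most one in each variable.

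The function $\varphi(t)=(g/\ell)(1+t,\dots,1+t)$ also has the form (5), and $\varphi(0)=0$. Thus
$$\varphi(t)=at+\frac{bt}{1+\kappa mt}$$
with $a,b\ge0$. These are not both zero. Otherwise the nonnegative harmonic function ${\rm Im}(g/\ell)$ would vanish at a point of $\mathbf H^m$, which would force $g/\ell$ to be constant, hence zero. We have
$$g(1+t,\dots,1+t)=(a+b)t+a\kappa mt^2.$$

Expand $g$ in the monomials $\prod_{i\in S}(z_i-1)$. By symmetry, the value of $D$ on $\ell^{\,r-1}$ times such a monomial depends only on $|S|$. Hence
$$-DG=(a+b)\,D\big(\ell^{\,r-1}(z_1-1)\big)+a\kappa m\,D\big(\ell^{\,r-1}(z_1-1)(z_2-1)\big).$$
(If $m=1$ then $a=0$ and the second term is absent.)

Put $d=r+1-m\ge1$, so that $\ell=\kappa(d+\sum z_i)$. Let $f_h$ be the $h$th derivative of $(\kappa(d+w))^{r-1}$ at $w=0$. Then $f_{m-1}>0$ and $f_m=(1-1/d)f_{m-1}$, and if $m\ge2$ then $f_{m-2}=f_{m-1}$. The two values of $D$ above are therefore
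$$f_{m-1}-f_m=\frac{f_{m-1}}d\qquad\text{and}\qquad f_{m-2}-2f_{m-1}+f_m=-\frac{f_{m-1}}d.$$
So $-DG=\big(a(1-\kappa m)+b\big)f_{m-1}/d$. This is positive because $\kappa m<1$. ∎

Call $q$ *admissible* if it is stable, it has degree at most $r$ in each variable, and $\mathbf 1\in\Omega(q)$. The next lemma says that eliminating a maximal group of nearly parallel variables does not raise the other barriers. It allows those barriers to be slightly larger than $1$, and to be measured slightly to the left of zero.

**Lemma 8.** *Let $1\le m\le r$. If $m<r$ let $U'$ be an open neighborhood of $P_{m+1}$ in $E_{m+1}$, and if $m=r$ let $U'=\emptyset$. Then there exist an open neighborhood $U$ of $P_m$ in $E_m$ and $\sigma>0$ with the following property. Let $0<s,\tau\le\sigma$, let $q$ be admissible with $q[1,\dots,m]\in U$, and put $T=T_m\cdots T_1$. Then*

*(a) $Tq$ is admissible;*

*(b) if $j>m$, $\Psi_j^s(q)\le1+\sigma$, and $q[1,\dots,m,j]\notin U'$, then $\Psi_j^s(Tq)\le\Psi_j^s(q)$.*

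Note that $U$ and $\sigma$ do not depend on the number of variables of $q$.

*Proof.* When $\tau=0$ and $0\le h<m$, the polynomial $(T_h\cdots T_1P_m)(x,1,\dots,1)$ is a positive multiple of
$$(x+r-h)^{r-h}.\tag{6}$$
This is positive on $[0,1]$, and it remains so under small changes of $\tau$ and $P_m$. So for small $U$ and $\sigma$, part (a) follows by applying (S4) $m$ times.

Suppose that (b) fails however small $U$ and $\sigma$ are. Passing to the polynomials $q[1,\dots,m,j]$, we get admissible $Q_\nu(z,y)\in E_{m+1}\setminus U'$ and positive numbers $s_\nu,\tau_\nu\to0$ such that
$$Q_\nu(\mathbf 1,1)=1,\qquad Q_\nu(\cdot,1)\to P_m,\qquad\limsup_\nu\Psi_y^{s_\nu}(Q_\nu)\le1,$$
and
$$\Psi_y^{s_\nu}(T^{(\nu)}Q_\nu)>\Psi_y^{s_\nu}(Q_\nu).\tag{7}$$
Here $z=(z_1,\dots,z_m)$, and $T^{(\nu)}$ is $T$ with parameter $\tau_\nu$.

We first pass to a limit. For $w\ge\mathbf 1$ in $\mathbf R^{m+1}$, the polynomial $t\mapsto Q_\nu(\mathbf 1+t(w-\mathbf 1))$ has only negative roots. Consequently
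$$1\le Q_\nu(w)\le\exp\big(\nabla Q_\nu(\mathbf 1)\cdot(w-\mathbf 1)\big).$$
The gradients are bounded, since the $z$-derivatives converge and the $y$-derivative is at most $\Psi_y^{s_\nu}(Q_\nu)$. So we may assume that $Q_\nu\to Q$. The limit is admissible, $Q\notin U'$, and $Q(\cdot,1)=P_m$. By (1), the polynomial $Q(\mathbf 1,y)$ has no root greater than $-1$, and
$$\Psi_y(Q)=\lim_\nu\Psi_y^{s_\nu}(Q_\nu)\le1.$$
For $i,i'\le m$, the polynomial $Q$ is identically $1$ on the line through $\mathbf 1$ in the direction $e_i-e_{i'}$. By the remark following (S3), $Q$ depends on $z$ only through $\sum z_i$.

Let $Q^{(h)}=T_h\cdots T_1Q$ with parameter $\tau=0$, so that $T^{(\nu)}Q_\nu\to Q^{(m)}$. Suppose $\Psi_y(Q^{(m)})$ is finite. Then for large $\nu$ the polynomial $T^{(\nu)}Q_\nu$ is positive on $[-s_\nu,1]$ by continuity, and on $[1,\infty)$ by part (a). Hence the left side of (7) is eventually finite and tends to $\Psi_y(Q^{(m)})$. In any event, (7) implies
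$$\Psi_y(Q^{(m)})\ge\Psi_y(Q).\tag{8}$$

By (6) we have $\Psi_1(Q)=1$, and the only root of $Q[1]$ is $-r\ne-1$. So Lemma 5 applies with $\tau=0$ to the variables $z_1$ and $y$. It leaves three possibilities.

*Case 1: $\Psi_y(Q^{(1)})<\Psi_y(Q)$.* The barrier in $y$ is now strictly less than $1$, so $-1$ is not a root in that variable. Also $\Psi_{h+1}(Q^{(h)})=1$ for $h<m$, by (6). Thus we can apply Lemma 5 successively to $z_2,\dots,z_m$. We get $\Psi_y(Q^{(m)})<\Psi_y(Q)$, contrary to (8).

*Case 2: $Q(x,1,\dots,1,y)$ is a polynomial in $x+y$.* Then $Q$ is a polynomial in $y+\sum z_i$, so $Q=P_{m+1}$. Since $Q\notin U'$, we must have $m=r$. But then $Q^{(m)}$ is a positive constant while $\Psi_y(Q)=1$. This again contradicts (8).

*Case 3: $Q(x,1,\dots,1,y)$ is a product.* Then $Q(z,y)=P_m(z)Q(\mathbf 1,y)$. So $Q^{(m)}$ is a positive multiple of $Q(\mathbf 1,y)$, and the left side of (7) is finite for large $\nu$. Define $R_\nu,G_\nu\in E_m$ by
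$$R_\nu(z)=\frac{Q_\nu(z,y)}{Q_\nu(\mathbf 1,y)}\bigg|_{y=-s_\nu},\qquad G_\nu(z)=\frac\partial{\partial y}\,\frac{Q_\nu(z,y)}{Q_\nu(\mathbf 1,y)}\bigg|_{y=-s_\nu}.$$
Then $R_\nu\to P_m$ and $G_\nu(\mathbf 1)=0$. The function $G_\nu/R_\nu$ differs from $(\partial_yQ_\nu/Q_\nu)(z,-s_\nu)$ by a real constant. So by (S1) its imaginary part is nonpositive on $\mathbf H^m$.

The difference of the two sides of (7) is $T^{(\nu)}G_\nu/T^{(\nu)}R_\nu$, and the denominator tends to $DP_m>0$. Thus $T^{(\nu)}G_\nu>0$ for large $\nu$, and in particular $G_\nu\ne0$. Let $G$ be a limit point of $G_\nu/\|G_\nu\|$, for any norm on $E_m$. Then $G$ satisfies the hypotheses of Lemma 7, but $DG\ge0$. This contradiction completes the proof. ∎

**Theorem 9.** *For each $r\ge2$ there exist $\eta,\epsilon>0$ with the following property. Let $\xi_1,\dots,\xi_n$ be independent random vectors in $\mathbf C^k$ such that the matrices $C_i=\mathbf EA_{\xi_i}$ satisfy*
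$${\rm rank}\,C_i\le r,\qquad\|C_i\|\le1,\qquad\sum_iC_i\ge(r+1-\eta)I_k.$$
*Then $\sum_iA_{\xi_i}\ge\epsilon\cdot I_k$ for some outcome.*

*Proof.* We begin by choosing constants, all of which depend only on $r$. Put $U_{r+1}=\emptyset$. For $m=r,r-1,\dots,1$ in turn, apply Lemma 8 with $U'=U_{m+1}$ to obtain $U_m$ and $\sigma_m$. Let $\sigma=\min\sigma_m$. Fix $0<s<\min(\sigma,1)$ such that $r/(r-s)<1+\sigma$.

For $\tau\ge0$ consider the compact set of all $\lambda\in[0,1/s)^r$ which satisfy
$$\sum_l\frac{\lambda_l}{1-s\lambda_l}\le\frac r{r-s}+\tau\qquad\text{and}\qquad\sum_l\lambda_l\ge1-\tau.$$
The function $t/(1-st)$ is increasing and strictly convex. So as $\tau\downarrow0$ these sets decrease to the single point $(1/r,\dots,1/r)$, which corresponds under (1) to $P_1$. We can therefore fix $0<\tau<\min(\sigma,1)$ such that
$$\theta:=\frac r{r-s}+\tau\le1+\sigma$$
and such that, for every admissible $q$,
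$$\Psi_j^s(q)\le\theta\ \text{ and }\ q[j]\notin U_1\quad\Longrightarrow\quad\Psi_j(q)\le1-\tau.\tag{9}$$
Finally, choose $0<\eta<1/2$ with $r/(r-2\eta-s)\le\theta$.

Now fix $x\le\eta$ and let $q=\det(\sum z_iC_i-xI_k)$. This polynomial is admissible. Since $\sum_{i\ne j}C_i-xI_k\ge(r-2\eta)I_k$, the numbers $\lambda_l$ belonging to $q[j]$ are at most $1/(r-2\eta)$. Hence
$$\Psi_j^s(q)\le\theta\quad\text{for all }j.\tag{10}$$

We eliminate the variables in two stages. Suppose that $q[j]\in U_1$ for some $j$. Choose a list of distinct indices with $q[i_1,\dots,i_m]\in U_m$, where $m\le r$ is as large as possible. Then $q[i_1,\dots,i_m,j]\notin U_{m+1}$ for every other index $j$. By Lemma 8, the polynomial $T_{i_m}\cdots T_{i_1}q$ is admissible and satisfies (10) in all of its variables. Replace $q$ by this polynomial and repeat.

When this process stops, every remaining index satisfies $q[j]\notin U_1$, and hence $\Psi_j(q)\le1-\tau$ by (9). Lemma 5 and (S4) then allow us to eliminate the remaining variables one at a time, ending with a positive number.

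The operators $T_i$ commute, so we have verified the hypothesis of Lemma 4 with $x_0=\eta$. The theorem follows with $\epsilon=\tau\eta$. ∎

*Proof of Theorem 1(a).* Apply Theorem 9 to the random vectors (4), and divide $\epsilon$ by $r$. ∎

## 4. Counterexamples

First we show that Theorem 1(a) fails for $N=r$. Non-pavable projections with diagonal $1/r$ were constructed in [8] from Fourier matrices. For completeness we give a short example in the form we need.

**Example 10.** Let $r\ge2$ and $M\ge3$, and consider the nearest neighbor graph on $(\mathbf Z/M\mathbf Z)^r$. It has $V=M^r$ vertices and $rV$ edges. Let $L$ be its Laplacian, acting on the functions with sum zero. To each edge $xy$ associate the vector
$$v_{xy}=\sqrt r\,L^{-1/2}(e_x-e_y).$$
Then $\sum A_{v_{xy}}=r\cdot I$. By symmetry all of these vectors have the same length, and taking traces gives $\|v_{xy}\|_2^2=(V-1)/V<1$.

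In any partition of the edges into $r$ classes, some class $X$ has at most $V$ edges. Suppose $\sum_XA_{v_{xy}}\ge\epsilon\cdot I$ with $\epsilon>0$. This means that the Laplacian of $X$ is at least $(\epsilon/r)L$. In particular, $X$ contains at least a fraction $\epsilon/r$ of the edges in every cut. So $X$ is connected, and it consists of a spanning tree and at most one more edge.

The tree has a vertex whose branches all have at most $V/2$ vertices. The largest of these branches, $S$, has at least $(V-1)/2r$ vertices. At most two edges of $X$ leave $S$.

On the other hand, join each ordered pair of vertices of the torus by the path which increases the coordinates one after another. No edge lies on more than $M^{r+1}$ of these paths. So at least $|S|(V-|S|)/M^{r+1}$ edges of the torus leave $S$. It follows that $\epsilon\le c_rM^{1-r}$ for a constant $c_r$, and this tends to zero as $M\to\infty$.

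Next we show that the bound in Theorem 6 is best possible whenever $\alpha/\beta$ is an integer.

**Example 11.** Let $\alpha=m\beta$ with $m$ a positive integer and $\alpha+\beta\le1$. For a large integer $M$, define $p$ and $w$ by
$$p+Mw=1,\qquad mp+w=\alpha.$$
Then $0<p,w\le\beta$, and $p\to\beta$ as $M\to\infty$.

Take a rooted tree of depth $h$ in which each vertex other than a leaf has $M$ groups of $m$ children. Use its vertices to index an orthonormal basis. For each group $g$, with parent $x$, let
$$\xi_g=\sqrt w\,e_x+\sqrt p\sum_{y\in g}\pm e_y,$$
where all signs are uniform and independent. The matrix $\mathbf EA_{\xi_g}$ is diagonal, with trace $\alpha$ and norm at most $\beta$. The sum of these matrices has diagonal entry $1$ at every vertex except the root and the leaves. Add short deterministic multiples of the basis vectors at those vertices, so that the total is the identity.

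Fix any outcome. By changing the signs of basis vectors, starting from the root, we may assume that every sign $\pm$ is a minus. Let $f_l$ be the normalized indicator function of level $l$, and put $u=f_1+\cdots+f_{h-1}$. Then $\|u\|_2^2=h-1$, the added vectors are orthogonal to $u$, and
$$\sum_g|\langle u,\xi_g\rangle|^2=mp+(h-2)\big(\sqrt{1-p}-\sqrt{mp}\big)^2+(1-p).$$
Letting $h$ and $M$ tend to infinity, we see that no lower bound larger than $(\sqrt{1-\beta}-\sqrt\alpha)^2$ can be guaranteed.

Combining these examples with Theorems 1 and 6 gives the exact values announced in the introduction.

**Theorem 12.** *(a) Let $N\ge2$ be an integer. The largest $r$ such that every frame with lower bound $N$ and vectors of length at most one can be partitioned into $r$ frames, with a positive lower bound depending only on $N$, is $r=N-1$. The answer is the same for tight frames. In particular, KS$_2$ holds for an integer $N\ge2$ if and only if $N\ge3$.*

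*(b) Let $0<\delta\le1/2$. Consider all finite families of independent random vectors, in all dimensions, with $\sum\mathbf EA_{\xi_i}=I$ and $\mathbf E\|\xi_i\|_2^2\le\delta$. The largest $\epsilon$ such that every such family has an outcome with $\sum A_{\xi_i}\ge\epsilon\cdot I$ is $1-2\sqrt{\delta(1-\delta)}$.*

Two questions remain. If $N>2$ is not an integer, our results show that the number of classes in (a) is $\lfloor N\rfloor-1$ or $\lfloor N\rfloor$, and that the larger value occurs when $N$ is sufficiently close to the next integer. We have not located the point of $[r,r+1)$ at which $r$ classes become possible. Also, the constants in Theorem 1(a) come from a compactness argument, so we have no numerical value of $\epsilon$ at $N=r+1$.

&nbsp;

[1] E. Akbas and S. Sra, Boolean small-ball inequalities for discrepancy theory, arXiv:2609.20785.

[2] C. A. Akemann and J. Anderson, Lyapunov theorems for operator algebras, *Mem. Amer. Math. Soc.* **94** (1991).

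[3] J. Batson, D. A. Spielman, and N. Srivastava, Twice-Ramanujan sparsifiers, *SIAM J. Comput.* **41** (2012), 1704-1721.

[4] J. Borcea and P. Brändén, Multivariate Pólya-Schur classification problems in the Weyl algebra, *Proc. London Math. Soc.* **101** (2010), 73-104.

[5] M. Bownik, The Kadison-Singer problem, in *Frames and Harmonic Analysis*, Contemp. Math. **706** (2018), 63-92.

[6] M. Bownik, P. G. Casazza, A. W. Marcus, and D. Speegle, Improved bounds in Weaver and Feichtinger conjectures, *J. Reine Angew. Math.* **749** (2019), 267-293.

[7] P. G. Casazza, D. Edidin, D. Kalra, and V. I. Paulsen, Projections and the Kadison-Singer problem, *Oper. Matrices* **1** (2007), 391-408.

[8] P. G. Casazza, M. Fickus, D. G. Mixon, and J. C. Tremain, The Bourgain-Tzafriri conjecture and concrete constructions of non-pavable projections, arXiv:1006.2677.

[9] X. Chen and B. Liu, Explicit bounds for restricted invertibility with prescribed group cardinalities, arXiv:2610.15583.

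[10] J. Edmonds and D. R. Fulkerson, Transversals and matroid partition, *J. Res. Nat. Bur. Standards Sect. B* **69B** (1965), 147-153.

[11] E. Ezeunala and H. Jiang, Kadison-Singer in deterministic polynomial time, arXiv:2609.17266.

[12] L. Gårding, An inequality for hyperbolic polynomials, *J. Math. Mech.* **8** (1959), 957-965.

[13] L. Gurvits, Van der Waerden/Schrijver-Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all, *Electron. J. Combin.* **15** (2008), R66.

[14] J. W. Helton and V. Vinnikov, Linear matrix inequality representation of sets, *Comm. Pure Appl. Math.* **60** (2007), 654-674.

[15] T. Kathuria, A walk from free probability to matrix discrepancy II: Weaver's problem and the Kadison-Singer conjecture, arXiv:2609.18913.

[16] J. Leake and M. Ravichandran, Mixed determinants and the Kadison-Singer problem, *Math. Ann.* **377** (2020), 511-541.

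[17] A. S. Lewis, P. A. Parrilo, and M. V. Ramana, The Lax conjecture is true, *Proc. Amer. Math. Soc.* **133** (2005), 2495-2499.

[18] A. W. Marcus, D. A. Spielman, and N. Srivastava, Interlacing families II: mixed characteristic polynomials and the Kadison-Singer problem, *Ann. of Math.* **182** (2015), 327-350.

[19] A. W. Marcus, D. A. Spielman, and N. Srivastava, Interlacing families III: sharper restricted invertibility estimates, *Israel J. Math.* **247** (2022), 519-546.

[20] S. Nitzan, A. Olevskii, and A. Ulanovskii, Exponential frames on unbounded sets, *Proc. Amer. Math. Soc.* **144** (2016), 109-118.

[21] N. Weaver, The Kadison-Singer problem in discrepancy theory, *Discrete Math.* **278** (2004), 227-239.
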